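\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pad}{\mathrm{Pad}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\off}[1]{\langle #1\rangle}

\title{An Effective Simulation of Resolution by Deterministic CDCL Solvers,\\ and the Limits of Black-Box Branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that deterministic Conflict-Driven Clause Learning (CDCL) solvers with VSIDS branching effectively simulate general resolution. We add one guard literal to the clauses of a formula $F$ on $n$ variables, and conjoin a padding that depends only on $n$ and a bound $s$. If $F$ has a resolution refutation of length $s$, then under a suitable variable numbering the solver refutes the padded formula in time polynomial in its size. This holds for every decay factor and restart policy, with or without phase saving. Hence deterministic CDCL is exponentially separated from regular resolution, and any proof system that is closed under restrictions and simulates the solver also simulates resolution.

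We also prove, unconditionally, that a better heuristic cannot replace the padding. Every algorithm that sees a formula only through unit propagation needs time $2^{\Omega(\sqrt n)}$ to find refutations of some formulas with polynomial-length refutations, even if it is randomized and is given the best numbering. Padded VSIDS with a fixed numbering meets this bound up to a polylogarithmic factor in the exponent.
\end{abstract}

\section{Introduction}

CDCL solvers decide industrial formulas far larger than worst-case complexity would lead one to expect. Their core is clause learning~\cite{grasp}, steered by a branching heuristic such as VSIDS~\cite{chaff} that favours variables from recent conflicts. We would like to know how strong this combination is as a method of proof.

When the decisions are left to an oracle, the answer is known: CDCL with restarts is polynomially equivalent to general resolution~\cite{PD,AFT}. A real solver has no oracle, and finding short resolution proofs is NP-hard~\cite{AM}. Unconditional separations from resolution have been proved one heuristic at a time, for VSIDS-like branching~\cite{pitfall} and for a static order with decision learning~\cite{MPR}. On the positive side, random decisions simulate bounded-width resolution~\cite{AFT}. Samar, Vinyals and Ganesh~\cite{SVG} recently showed that a fully deterministic VSIDS solver refutes the Ordering Principle in polynomial time, which separates it from DPLL and tree-like resolution. They regard the DIMACS numbering of the variables as part of the input, and let a pre-processor choose it.

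Tree-like resolution is a small fragment of resolution, so two questions remain. How much of resolution can a deterministic solver reach? And could a better heuristic, or a better numbering, reach all of it?

For nondeterministic solvers, the first question was approached by padding the formula. Beame, Kautz and Sabharwal~\cite{BKS} added variables that describe a given proof, and separated clause learning from every proper refinement of resolution that is closed under restrictions. They needed a special learning scheme and a prescribed sequence of decisions. Later paddings~\cite{HBPV,BHJ,BS} do not depend on the proof. They give \emph{effective simulations}~\cite{PS} of resolution without restarts, in which the formula may be transformed in polynomial time before it is refuted. All of these results still leave the decisions to an oracle.

In this paper we remove the oracle. We give a padding on which a VSIDS solver is forced to work through a list of candidate lemmas, learning each one that follows by unit propagation. The padding does not depend on the clauses of the formula or on the list, which is encoded in the numbering alone. The result is an effective simulation of general resolution by a deterministic solver (Theorem~\ref{thm:sim}). It covers the configuration of~\cite{SVG}, and also decay factor $0.95$, phase saving, and any restart policy, including none. There are three consequences.
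\begin{itemize}
\item Deterministic CDCL is exponentially separated from regular resolution. More generally, resolution is the weakest proof system closed under restrictions that simulates it.
\item With a padding and numbering that depend only on $n$ and $w$, the solver refutes every formula of resolution width $w$ in $n^{O(w)}$ conflicts. This is a deterministic counterpart of~\cite{AFT}.
\item It is NP-hard to tell whether some numbering makes the solver fast or every numbering makes it exponentially slow.
\end{itemize}

We answer the second question negatively, for all history-based heuristics at once. A CDCL solver ordinarily learns of a clause only when that clause becomes unit or false. We prove that any algorithm with only this access needs $2^{\Omega(\sqrt{n\log S/\log n})}$ steps to find refutations of some formulas that have refutations of length $S$ (Theorem~\ref{thm:bb}). The algorithm may use unlimited computation, randomness, and $\sqrt S$ bits of advice about the formula. The bound therefore applies to VSIDS, VMTF, CHB, LRB, random decisions and any mixture of them, and to initial orders predicted by machine learning~\cite{rank}. To our knowledge, no unconditional separation from resolution was known even for random decisions with restarts, or for VSIDS under its best numbering. The closest model we know is that of myopic DPLL algorithms, studied on satisfiable formulas in~\cite{AHI}.

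The two theorems fit together. The padded solver needs $2^{O(\sqrt{n\log S}\,\log n)}$ conflicts under a fixed numbering, which is nearly optimal for its kind of access. It needs $\mathrm{poly}(n,S)$ conflicts when the numbering carries $\mathrm{poly}(n,S)$ bits of advice, and $S^{\Omega(1)}$ bits are necessary. Both theorems concern the search loop of the solver. Neither covers inprocessing, or heuristics that scan the clause list.

\section{Preliminaries}

\subsection{Resolution and Unit Propagation}

A clause is a set of literals with no complementary pair. Its width is its size, and $\bot$ is the empty clause. A resolution refutation of $F$ is a sequence of clauses ending in $\bot$, each of which belongs to $F$, is a resolvent of two earlier clauses, or contains an earlier clause. Its length is the number of clauses. Applying a partial assignment $\rho$ to each clause gives a refutation of $F|_\rho$ that is no longer. Logarithms are to base 2.

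A clause $C$ is \emph{RUP} from a set of clauses $\Delta$ if unit propagation on $\Delta$, started from the assignment that falsifies $C$, reaches a conflict~\cite{GN}. A \emph{RUP refutation} of $F$ is a sequence ending in $\bot$ in which each clause is RUP from $F$ and its predecessors. Its width is the largest width in the sequence. A set $\Delta'$ \emph{subsumes} $\Delta$ if every clause of $\Delta$ contains a clause of $\Delta'$. In that case whatever is RUP from $\Delta$ is RUP from $\Delta'$.

We use three standard facts (see~\cite{BKS}). Every resolution refutation is a RUP refutation. A RUP clause over $n$ variables has a resolution derivation of length at most $2n+2$. A CDCL run that refutes a formula on $N$ variables in $T$ conflicts yields a resolution refutation of length $\mathrm{poly}(N,T)$.

\begin{definition}[\textbf{Refuting List}]
Let $C_1,\dots,C_s$ be any list of clauses. Put $\Delta_0=F$. Put $\Delta_t=\Delta_{t-1}\cup\{C_t\}$ if $C_t$ is RUP from $\Delta_{t-1}$, and $\Delta_t=\Delta_{t-1}$ otherwise. The list \emph{refutes} $F$ if $\bot$ is RUP from $\Delta_s$.
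\end{definition}

\subsection{VSIDS}

Every variable has a score, initially $0$ and computed exactly. After each conflict, all scores are multiplied by a decay factor $\delta\in(0,1]$, and some variables are \emph{bumped}, which adds $1$ to their scores. The bumped set must contain the variables of the learned clause, and must lie within the variables of the clauses used in conflict analysis. The rules of~\cite{SVG} and of MiniSat~\cite{minisat} both satisfy this. For $\delta\le 1/2$ the heuristic behaves as VMTF~\cite{BF}.

\subsection{CDCL Configuration}\label{sec:config}

A \emph{standard configuration} is a CDCL solver with the following components.
\begin{itemize}
\item VSIDS branching with any decay factor.
\item A decided variable receives either false or the last value it had (phase saving). A variable that has never been assigned receives false.
\item Unit propagation runs, in any order, until a conflict or a fixed point.
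\item 1UIP learning, followed by a backjump and the assertion of the learned clause. Literals that are false at level $0$ may be kept or dropped. We do not display them.
\item Any restart policy. A restart may occur at any point between an assertion and the next decision.
\item Any deletion policy that keeps the clauses that spanned at most two decision levels when they were learned (the glue clauses of~\cite{glucose}).
\end{itemize}
Section~\ref{sec:main} holds however these choices are made.

\subsection{DIMACS Representation}

As in~\cite{SVG}, the input is a formula together with a \emph{numbering} of its variables. A variable $v$ \emph{outranks} $v'$ if it has a higher score, or the same score and a smaller number. The solver decides the unassigned variable that outranks all others. If $v$ has a smaller number than $v'$ and is bumped whenever $v'$ is, then $v$ always outranks $v'$. The order of the clauses plays no role.

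\subsection{Pre-processing}\label{sec:pad}

Let $F$ have variables $x_1,\dots,x_n$, and let $s,R\ge 1$. We introduce a \emph{guard} variable $h$. A \emph{guarded} clause is a clause $D\vee\neg h$ with $D$ over $x_1,\dots,x_n$.

A \emph{switch} with \emph{condition} $E$, where $E$ is a clause, is a variable $u$ with a \emph{twin} $u'$ and the three clauses
\[
\Sw(u,E):\qquad E\vee u\vee u',\qquad E\vee u\vee\neg u',\qquad \neg u\vee u'.
\]
We write $\off u$ for $\neg u\vee\neg u'$. A clause containing $\off u$ is \emph{dormant} if $u$ is false, or if $u$ and $u'$ are both unassigned. A dormant clause is neither unit nor falsified. Spare variables that block propagation also appear in the pitfall formulas~\cite{pitfall}, and padding that forces a return to level $0$ appears in~\cite{BS}.

For every $t\in[s]$ and every literal $\ell$ over $x_1,\dots,x_n$ there is a \emph{selector} $g_{t,\ell}$, which is a switch with empty condition. The \emph{variables of stage $t$} are the following, together with the twins of the switches among them:
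\begin{itemize}
\item two plain variables $c_t$ and $d_t$;
\item two switches $k_t$ and $e_t$ with empty condition, and a switch $f_t$ with condition $\off{k_t}$;
\item for each \emph{control} $y\in\{c_t,d_t,f_t\}$, a set of $R$ \emph{pump} switches with condition $y$.
\end{itemize}
The \emph{padding} consists of the clauses of all these switches, the clauses P1--P6 below for every $t$, and P7.
\[
\begin{array}{lll}
\text{P1} & \off{k_t}\vee z & \text{for each pump switch $z$ of stage $t$}\\
\text{P2} & \off{k_t}\vee\off{g_{t,\ell}}\vee c_t\vee\neg\ell\quad & \text{for each literal $\ell$}\\
\text{P3} & \off{k_t}\vee d_t\vee h\\
\text{P4} & \off{f_t}\vee d_t\\
\text{P5} & \off{f_t}\vee c_t\vee\neg h\\
\text{P6} & \off{e_t}\vee c_t\\
\text{P7} & \off{e_s}\vee h
\end{array}
\]
The formula $\Pad_{s,R}(F)$ consists of the padding and the clauses $C\vee\neg h$ for $C\in F$. The padding has $O(s(n+R))$ clauses of width at most $6$, and it depends only on $n$, $s$ and $R$.

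Let $\rho^*$ set every new variable to true. Each padding clause has a positive literal on a new variable, so
\begin{equation}\label{eq:restrict}
\Pad_{s,R}(F)|_{\rho^*}=F .
\end{equation}
The padding also implies $h$, through $\Sw(e_s,\bot)$ and P7. So $\Pad_{s,R}(F)$ and $F$ are equisatisfiable.

\section{Main Result}\label{sec:main}

The difficulty is that learning a lemma about $F$ bumps the variables of $F$. VSIDS then branches on them, and left to itself it follows its own course. The guard makes these decisions harmless, because $h$ is decided false. The solver therefore drifts on to the pump switches of the next stage, whose conflicts lift the controls above all variables of $F$. The next two decisions then falsify a candidate lemma and turn the guard on.

We begin with two properties of the solver.

\begin{lemma}[\textbf{Switch Lemma}]
Let $u$ be a switch with condition $E$. Suppose that the solver decides $\neg u$ while $E$ is false and $u'$ is unassigned. Suppose also that every clause outside $\Sw(u,E)$ that mentions $u$ or $u'$ is then satisfied or dormant. Then a conflict follows at once, the learned clause is $E\vee u$, and only variables of $\Sw(u,E)$ are bumped.
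\end{lemma}

\begin{proof}
Only the first two clauses of $\Sw(u,E)$ can act. One propagates a value for $u'$, and this falsifies the other. Their resolvent $E\vee u$ has a single literal on the current level.
\end{proof}

We call $R$ \emph{adequate} if $R\ge s$ or $\delta^R\le 1/2$. Thus $R=s$ is adequate for all decay factors at once, $R=14$ is adequate for $\delta=0.95$, and $R=1$ is adequate for $\delta\le1/2$.

\begin{lemma}[\textbf{Overtaking Lemma}]
Let $R$ be adequate. Suppose that $v$ is bumped in $R$ consecutive conflicts, and that $\bar v$ has been bumped fewer than $s$ times, all before the first of them. Then $v$ has a higher score than $\bar v$ from the last of these conflicts until $\bar v$ is bumped again.
\end{lemma}

\begin{proof}
After the $R$ conflicts, the score of $v$ is at least $\sum_{i<R}\delta^i$ and that of $\bar v$ is at most $\delta^R\sum_{i<s-1}\delta^i$. If $R\ge s$, the first sum is larger. If $\delta^R\le1/2$, the second is less than $\delta^R/(1-\delta)\le(1-\delta^R)/(1-\delta)$, which equals the first. Decay preserves the inequality.
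\end{proof}

\begin{definition}[\textbf{Numbering of a List}]
Given clauses $C_1,\dots,C_s$ over $x_1,\dots,x_n$, call $g_{t,\ell}$ \emph{selected} if $\ell\in C_t$. Number the variables of $\Pad_{s,R}(F)$ in this order:
\begin{enumerate}
\item the selected selectors;
\item for $t=1,\dots,s$ in turn: $c_t$, $d_t$, $f_t$, the pump switches of $f_t$, those of $d_t$, those of $c_t$, then $k_t$ and $e_t$;
\item $h,x_1,\dots,x_n$;
\item the remaining selectors and all twins.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:run}
Run a standard configuration on $\Pad_{s,R}(F)$, with $R$ adequate, under the numbering of a list $C_1,\dots,C_s$. The run begins by learning exactly the following clauses, in this order:
\[
\begin{array}{ll}
\textbf{Load} & \text{the unit clause $g_{t,\ell}$, for each selected selector;}\\[4pt]
\multicolumn{2}{l}{\text{and then, for $t=1,\dots,s$:}}\\[4pt]
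\textbf{Pump} & y\vee z,\ \text{for $y=f_t,d_t,c_t$ and each pump switch $z$ of $y$, and then $k_t$;}\\
\textbf{Test} & \text{at most one clause $C\vee\neg h$ with $C\subseteq C_t$, and then $f_t$;}\\
\textbf{Reset} & e_t .
\end{array}
\]
If the list refutes $F$, the solver then reports UNSAT without another decision.
\end{theorem}

\begin{proof}
Each listed clause will span at most two decision levels, so none is deleted. Let $\Delta$ be the current set of clauses $D$ such that $D\vee\neg h$ is a guarded clause in the database. We show that the following holds before each stage $t$.

\medskip\noindent\textbf{Stage Invariant.} The solver is at level $0$ with propagation complete, and:
\begin{enumerate}
\item[(I1)] The selected selectors, their twins, and the variables of stages $1,\dots,t-1$ are true. The guard $h$ is false or unassigned. Nothing else is assigned.
\item[(I2)] The other selectors, their twins, and the variables of stages $t,\dots,s$ have never been assigned. In particular they have score $0$.
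\item[(I3)] The last value of $h$, if any, is false. At most $t-1$ conflicts have bumped $h$ or some $x_i$, and each of them bumped $h$.
\item[(I4)] Every learned clause is satisfied or guarded, and $\Delta$ subsumes $\Delta_{t-1}$.
\end{enumerate}

At the start nothing propagates, except $\neg h$ if $\bot\in F$. The solver decides the first selected selector false. By the Switch Lemma it learns that selector as a unit clause, and the twin is then propagated. No other variable is bumped, so the remaining selected selectors are treated in the same way. This gives the \textbf{Load} clauses and the invariant for $t=1$.

Now assume the invariant for $t$, and drop the subscript $t$ from the variables. The clauses of earlier stages are satisfied. Every clause of a later stage, and every clause that mentions an unselected selector, contains both variables of a switch that has never been assigned. Such variables, and all variables of later stages, have score $0$ and are numbered after $e$. So none of them is decided before $e$ is assigned, and we can ignore these variables and clauses during the stage. We use two further observations.
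\begin{enumerate}
\item[(O1)] While $h$ is not true, a guarded clause cannot be falsified, and it can propagate only $\neg h$.
\item[(O2)] $h$ outranks every $x_i$. This follows from (I3), and it persists because the only conflict of the stage that can bump an $x_i$ will also bump $h$.
\end{enumerate}

\begin{lemma}[\textbf{Pump Lemma}]
The solver next learns the \textbf{Pump} clauses. Meanwhile neither $h$ nor any control becomes true. Afterwards $c$ outranks $d$, $d$ outranks $f$, and $f$ has positive score and outranks $h$.
\end{lemma}

\begin{proof}
Call a pump switch $z$ of $y$ \emph{used} once $y\vee z$ has been learned. Let $u$ be the first unused pump switch, or $k$ if all are used. We show by induction that the next conflict comes from deciding $\neg u$.

The variable $u$ has score $0$. Before it, the solver can decide only variables with a smaller number or a positive score. These are among the controls, the used pump switches and their twins, $h$, and the $x_i$. While $k$ and $e$ are unassigned and $f$ is not true, the clauses P1--P7 and the first two clauses of $\Sw(f,\off k)$ are dormant.

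The guard occurs positively only in P3 and P7, so it is not propagated to true. If it is decided, it is decided false by (I3). By (O1), the guarded clauses cause no conflict.

Consider a control $y$ and one of its pump switches $z$. While $z$ and $z'$ are unassigned, $\Sw(z,y)$ propagates nothing. If $z$ is used, then $y$ outranks $z$ and $z'$, since the one conflict that could bump them also bumped $y$. So $y$ is decided before either of them. It has never been true, so it is decided false. Then $y\vee z$ and $\neg z\vee z'$ propagate $z$ and $z'$, which satisfies $\Sw(z,y)$. Hence no control is propagated and no conflict arises.

The solver therefore reaches the decision $\neg u$. All three controls outrank $u$, so they are false by then. Any other clause that mentions $u$ or $u'$ contains $\off k$, and is dormant. The Switch Lemma applies. If $u$ is a pump switch of $y$, the solver learns $y\vee u$ and asserts $u$ at the level of $y$. With or without a restart, the trail again has the form just described. If $u=k$, the solver learns $k$ and returns to level $0$.

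Each control has now been bumped in exactly $R$ consecutive conflicts, first $f$, then $d$, then $c$. Neither $h$ nor any $x_i$ was bumped. The ranking of the controls follows, using the numbering when $\delta=1$. The Overtaking Lemma and (I3) show that $f$ outranks $h$.
\end{proof}

\begin{lemma}[\textbf{Test Lemma}]
The solver next learns the \textbf{Test} clauses, after which $\Delta$ subsumes $\Delta_t$. At that point either the last value of $h$ is false, or the last value of $c$ is false and $c$ outranks $h$.
\end{lemma}

\begin{proof}
At level $0$, the variables $k$, $k'$, the pump switches and their twins are now true, by P1 and the switch clauses. Until $f$ is decided, the only clauses that can act are
\[
\text{the guarded clauses},\qquad c\vee\neg\ell\quad(\ell\in C_t),\qquad d\vee h .
\]
The last two kinds come from P2 and P3. By the Pump Lemma and (O2), the first decision is $\neg c$. It falsifies every literal of $C_t$, and by (O1) it assigns no other $x_i$. There are three cases.

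\emph{Case 1: $h$ is false after level 1.} Then $\Delta$ already contains a subclause of $C_t$. The variable $d$ has been propagated to true, and the next decision is $\neg f$.

Otherwise the second decision is $\neg d$, which propagates $h$. The guarded clauses then carry out unit propagation on $\Delta$ from the assignment that falsifies $C_t$.

\emph{Case 2: there is no conflict.} Then $C_t$ is not RUP from $\Delta$. By (I4) it is not RUP from $\Delta_{t-1}$, so $\Delta_t=\Delta_{t-1}$. The next decision is $\neg f$. The variable $c$ is false and still outranks $h$.

\emph{Case 3: there is a conflict.} The falsified clause is guarded, and so is the reason of every literal that follows $h$ on the trail. So every clause in the analysis contains $\neg h$, and the analysis stops when $\neg h$ is the only literal of level 2. The other literals were falsified at level 1, so they lie in $C_t$. The learned clause is thus $C\vee\neg h$ with $C\subseteq C_t$. The conflict bumps $h$, and otherwise only variables $x_i$. The solver asserts $\neg h$.

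Suppose that a restart undoes this assertion. Since $c$ outranks $d$ and $f$, and $h$ outranks the $x_i$, the first decision is on $c$ or on $h$. Both have last value false. Deciding $\neg c$ propagates $\neg h$ through the new clause. So with or without a restart, $h$ is false and $d$ is true before any other decision.

Until $f$ is decided, the solver now decides only $c$ and variables $x_i$, because $f$ has positive score. The guarded clauses are satisfied. The clauses $c\vee\neg\ell$ cause no conflict, since $c$ is propagated as soon as some $\ell\in C_t$ is true. So the solver reaches the decision $\neg f$.

In every case the Switch Lemma applies to $f$. Its condition is false at level $0$, P4 and P5 contain $\neg f$, and the clauses involving its pump switches are satisfied. The solver learns $f$ and returns to level $0$.
\end{proof}

\begin{lemma}[\textbf{Reset Lemma}]
The solver next learns $e$. At that point the last value of $h$ is false.
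\end{lemma}

\begin{proof}
Now $f$, $f'$ and, by P4, $d$ are true at level $0$. Until $e$ is decided, the only clauses that can act are the guarded clauses, the clauses $c\vee\neg\ell$ for $\ell\in C_t$, and $c\vee\neg h$ from P5. None of them contains $h$ positively.

If the last value of $h$ is true, then by the Test Lemma and (O2) the first decision is $\neg c$, which propagates $\neg h$. So in every case $h$ does not become true, and its last value is false from the first decision on. Only $c$, $h$ and the $x_i$ can be decided before $e$, and as above they cause no conflict. The solver decides $\neg e$, and the Switch Lemma applies.
\end{proof}

After $e$ is learned, $e'$ and, by P6, $c$ become true at level $0$. All variables of stage $t$ are then true. If $t<s$, the three lemmas give the invariant for $t+1$. If $t=s$, then P7 is falsified or propagates $h$ at level $0$. In the second case the guarded clauses carry out unit propagation on $\Delta$, which subsumes $\Delta_s$. If the list refutes $F$, this ends in a conflict at level $0$.
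\end{proof}

\begin{theorem}\label{thm:sim}
Let $F$ have $n$ variables and a resolution refutation of length at most $s$. There is a numbering of $\Pad_{s,R}(F)$, computable in polynomial time from the refutation, under which every standard configuration for which $R$ is adequate reports UNSAT within
\[
s\,(n+3R+4)+1
\]
conflicts. Conversely, if a CDCL solver refutes $\Pad_{s,R}(F)$ in $T$ conflicts under any numbering, then $F$ has a resolution refutation of length $\mathrm{poly}(n,s,R,T)$.
\end{theorem}

\begin{proof}
List the clauses of the refutation, and repeat $\bot$ until there are $s$ of them. This list refutes $F$. In Theorem~\ref{thm:run}, \textbf{Load} takes at most $sn$ conflicts, each stage takes at most $3R+4$, and there is one final conflict. For the converse, extract a refutation from the run and apply~\eqref{eq:restrict}.
\end{proof}

A proof system is \emph{closed under restrictions} if its shortest refutation of $F|_\rho$ is at most polynomially larger than its shortest refutation of $F$.

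\begin{corollary}\label{cor:sep}
Let $P$ be closed under restrictions. Suppose that, for some standard configuration, every unsatisfiable DIMACS input has a $P$-refutation of size polynomial in the solver's running time. Then $P$ simulates resolution.

Moreover, there are DIMACS inputs of size $N$ that every standard configuration refutes in polynomial time, but that require regular resolution refutations of length $2^{N^{\Omega(1)}}$.
\end{corollary}

\begin{proof}
Let $F$ have a resolution refutation of length $s$. By Theorem~\ref{thm:sim}, $\Pad_{s,s}(F)$ has a $P$-refutation of size polynomial in $s$ and the size of $F$. By~\eqref{eq:restrict}, so does $F$.

For the second claim, take the formulas of~\cite{AJPU}, which have polynomial-length resolution refutations and require exponential-length regular ones. Restricting a regular refutation does not lengthen it~\cite{BKS}, so the padded formulas inherit the lower bound.
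\end{proof}

\begin{remark}
As in~\cite{SVG}, the separation can be made independent of the representation. Let $v_1,\dots,v_N$ be the intended numbering. Add two variables $o,o'$, the clause $o\vee o'\vee\neg v_1$, and the clauses $o\vee o'\vee v_i\vee\neg v_{i+1}$. Then $o$ and $o'$ are the only variables with no negative occurrence. A polynomial-time pre-processor can find them in any representation, read off the numbering, and put $o,o'$ last. The solver never assigns them, so its run is unchanged. Setting them to true removes the new clauses.
\end{remark}

\begin{corollary}\label{cor:width}
For all $n\ge2$ and $w\ge1$ there are a padding and a numbering, depending only on $n$ and $w$, with the following property. If $F$ has $n$ variables and a RUP refutation of width $w$, then every standard configuration refutes the padded formula in $n^{O(w)}$ conflicts. In particular, with a padding and numbering that depend only on $n$ and $S\ge 2$, formulas with resolution refutations of length $S$ are refuted in $2^{O(\sqrt{n\log S}\,\log n)}$ conflicts.
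\end{corollary}

\begin{proof}
There are $W\le(2n+1)^w$ clauses of width at most $w$. List them all $W$ times over, and put $R=s=W^2$. Each pass adds the first clause of the RUP refutation that is still missing, so the list refutes $F$. Now apply Theorem~\ref{thm:run}. For the last claim, Lemma~\ref{lem:narrow} in the Appendix lets us take $w=O(\sqrt{n\log S})$.
\end{proof}

\begin{corollary}
There is an $\varepsilon>0$ such that, for every standard configuration, it is NP-hard to distinguish the following two kinds of formula on $N$ variables: those that the solver refutes within $N$ conflicts under some numbering, and those that it refutes within $2^{N^\varepsilon}$ conflicts under no numbering.
\end{corollary}

\begin{proof}
Atserias and M\"uller~\cite{AM} give constants $a,b>0$ and a polynomial-time map from 3-CNFs $\varphi$ to CNFs $G$ with the following property. If $\varphi$ is satisfiable, then $G$ has a resolution refutation of length at most $|G|^a$. Otherwise it has none of length at most $2^{|G|^{1/b}}$. Output $\Pad_{s,s}(G)$ with $s=\lceil|G|^a\rceil$, and apply both directions of Theorem~\ref{thm:sim}. The conflict bound there is at most the number of variables of the padded formula.
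\end{proof}

\section{Black-Box Lower Bound}

We now show that, without a long padding to carry the proof, no heuristic based on the history of the search comes close to resolution.

\begin{definition}[\textbf{Black-Box Solver}]
A \emph{black-box solver} knows the variables of a formula $F$, and has random bits and unlimited computation. It learns about the clauses only through queries. A query is a partial assignment $\alpha$. The answer is the set of all clauses of $F$ that have at most one literal not falsified by $\alpha$. The solver must output a resolution refutation of $F$, and its \emph{cost} is the number of queries plus the length of the output. A solver with $A$ bits of \emph{advice} also receives a string in $\{0,1\}^A$, which may depend arbitrarily on $F$ and on the random bits.
\end{definition}

By querying its trail after every change, a CDCL solver sees all unit and falsified clauses. So it is a black-box solver, with cost polynomial in its running time, whenever its choices depend only on the history of the run, the clauses seen so far, and random bits. This includes its choices of decision, value, propagation, learned clause, restart and deletion. A numbering is $O(n\log n)$ bits of advice.

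\begin{theorem}\label{thm:bb}
There is an $\varepsilon>0$ such that, for all large $n$ and all $S$ with $n^9\le S\le 2^{n/(10\log n)}$, some distribution on CNF formulas with at most $n$ variables has the following properties.
\begin{enumerate}
\item Every formula in its support has at most $S$ clauses and a resolution refutation of length at most $S$.
\item For every black-box solver with $\lfloor\sqrt S\rfloor$ bits of advice, the probability that some advice string leads to a refutation at cost at most
\[
2^{\varepsilon\sqrt{n\log S/\log n}}
\]
is at most $2^{-\sqrt S}$. The probability is over the formula and the random bits.
\end{enumerate}
\end{theorem}

The formula has a public part and a secret part. The public part says that the labels of a few nodes are closed under shifting in either bit, so that they include all strings. Resolution cannot refute this quickly, but it can walk to a node with any given label. The secret part forbids some random labels.

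This is a stripped-down relative of the formulas of~\cite{AM}, with the secret in the role of a satisfying assignment. The walk comes from the proof of the weak pigeonhole principle in~\cite{PWW}. The restriction argument is the relativization method of~\cite{DR}, also used in~\cite{AM}.

\begin{proof}
Put
\[
\tau=\Big\lfloor\frac{\log S}{4\log n}\Big\rfloor,\qquad r=\Big\lfloor\tfrac12\sqrt{n/\tau}\Big\rfloor .
\]
Let $m$ be the largest power of two not above $r\tau$, and let $M$ be the largest power of two not above $\sqrt S$. The bounds on $S$ give $2\le\tau\le n/(40\log^2n)$. For large $n$ it follows that
\begin{equation}\label{eq:par}
r\ge3\log n,\qquad mr\le n/4,\qquad m^\tau\le S^{1/4},\qquad m=\Omega\big(\sqrt{n\log S/\log n}\big).
\end{equation}

Each \emph{node} $u\in[m]$ has a \emph{block} of variables. The block consists of an activity bit $a_u$, a label $L_u=(L_{u,1},\dots,L_{u,r})$, and two pointers $p_{u,0}$ and $p_{u,1}$ of $\log m$ bits each, which name nodes. There is also an index $q$ of $\log M$ bits, which names an element of $[M]$. In total there are at most $2mr+\log M\le n$ variables.

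For a tuple of variables $X$ and a value $\xi$, let $[X\ne\xi]$ be the clause that is false exactly when $X=\xi$. We omit tautologies throughout.

The public part $K$ consists of the unit clause $a_1$ and the following clauses, for all $u,v\in[m]$, $b,\beta\in\{0,1\}$ and $1\le i<r$. Here $Q$ stands for $\neg a_u\vee[p_{u,b}\ne v]$.
\[
Q\vee a_v,\qquad Q\vee(L_{v,1}=b),\qquad Q\vee(L_{u,i}\ne\beta)\vee(L_{v,i+1}=\beta).
\]
For $\sigma\in\{0,1\}^r$, write $N(u,\sigma)$ for $\neg a_u\vee[L_u\ne\sigma]$. Choose independent uniform \emph{secrets} $\sigma^j=(\sigma^j_1,\dots,\sigma^j_\tau)\in(\{0,1\}^r)^\tau$ for $j\in[M]$. The \emph{clauses of secret $j$} are
\[
[q\ne j]\vee N(u_1,\sigma^j_1)\vee\dots\vee N(u_\tau,\sigma^j_\tau)\qquad(u_1,\dots,u_\tau\in[m]).
\]
The formula $F$ consists of $K$ and the clauses of all the secrets. It has at most $O(m^2r)+Mm^\tau\le S$ clauses.

\begin{lemma}[\textbf{Walk Lemma}]
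$F$ has a resolution refutation of length at most $S$.
\end{lemma}

\begin{proof}
Fix a string $\sigma$ and a clause $D$ without pointer variables. We first derive $D$ from $K$ and the clauses $D\vee N(u,\sigma)$, $u\in[m]$, in at most $2rm^2+1$ RUP steps. Let
\[
N_i(u)=\neg a_u\vee[(L_{u,1},\dots,L_{u,i})\ne(\sigma_{r-i+1},\dots,\sigma_r)],
\]
so that $N_r(u)=N(u,\sigma)$ and $N_0(u)=\neg a_u$.

Suppose that we have $D\vee N_{i+1}(v)$ for all $v$, and put $b=\sigma_{r-i}$. We claim that $D\vee N_i(u)\vee[p_{u,b}\ne v]$ is RUP for all $u$ and $v$. Falsify this clause. Unless a conflict comes first, $K$ propagates $a_v$ and
\[
(L_{v,1},\dots,L_{v,i+1})=(\sigma_{r-i},\dots,\sigma_r),
\]
which falsifies $D\vee N_{i+1}(v)$. If that clause is an omitted tautology, it cannot be falsified, so a conflict must have come first. This proves the claim.

Resolving away the pointer bits takes $m-1$ steps and gives $D\vee N_i(u)$. After doing this for $i=r-1,\dots,0$ and all $u$, one step with $a_1$ gives $D$.

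Now fix $j$. For $l=\tau,\dots,1$ and all $u_1,\dots,u_{l-1}$, apply this derivation with $\sigma=\sigma^j_l$ and
\[
D=[q\ne j]\vee N(u_1,\sigma^j_1)\vee\dots\vee N(u_{l-1},\sigma^j_{l-1}).
\]
At most $2m^{\tau-1}$ applications yield $[q\ne j]$. Having done so for every $j$, we obtain $\bot$ in $M-1$ more steps. There are at most $7Mrm^{\tau+1}$ RUP steps in all. By~\eqref{eq:par}, the resolution length is at most $(2n+2)\cdot7Mrm^{\tau+1}\le7n^2S^{3/4}\le S$.
\end{proof}

\begin{lemma}[\textbf{Hardness Lemma}]
Every resolution refutation of $K$ has length at least $2^{m/20-1}$.
\end{lemma}

\begin{proof}
Suppose that there is a shorter one. Its length is then less than $\frac12(4/3)^{m/8}$.

Choose a random restriction $\rho$ as follows. Node $1$ is \emph{alive}, and every other node is independently alive or \emph{dead} with probability $1/2$. For an alive node $u$, set $a_u$ to true. For a dead node $u$, set $a_u$ to false and the rest of its block uniformly at random.

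A literal from a block other than the first is satisfied with probability at least $1/4$, independently across blocks. So a clause that mentions more than $m/8$ blocks remains unsatisfied with probability at most $(3/4)^{m/8}$. Also, at least $m/2$ nodes are alive with probability at least $1/2$. We can therefore fix a $\rho$ that leaves at least $m/2$ nodes alive, and that satisfies every clause of the refutation mentioning more than $m/8$ blocks.

A \emph{local model} on a set $U$ of alive nodes consists of alive targets $\pi(u,b)$ for $u\in U$ and $b\in\{0,1\}$, and labels $\lambda(v)\in\{0,1\}^r$ for the nodes $v$ of $U^+=U\cup\pi(U\times\{0,1\})$. We require that
\[
\lambda(\pi(u,b))=(b,\lambda(u)_1,\dots,\lambda(u)_{r-1}).
\]
Its \emph{assignment} extends $\rho$ by giving the nodes of $U$ these pointers and labels.

This assignment falsifies no clause of $K$. Indeed, $a_1$ is true. If $Q$ is false, then $u\in U$ and $v=\pi(u,b)$. So $v$ is alive, and $L_v$ is either unassigned or the correct shift of $L_u$.

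A local model restricts to one on any subset of $U$. If $|U|\le m/8$, it also extends to any further alive node $u$. Keep $\lambda(u)$ if it is defined, and choose it arbitrarily otherwise. Since $|U^+\cup\{u\}|\le3m/8+1\le m/2-2$, there are two alive nodes outside this set. Make them the targets of $u$ and label them as required.

Now walk backwards from $\bot$ through the refutation. We maintain a local model, on the alive nodes mentioned by the current clause, whose assignment falsifies that clause. Such a clause is not satisfied by $\rho$, so it mentions at most $m/8$ blocks. At a resolution step, extend the model if the pivot is unassigned, move to the falsified premise, and restrict the model. At a weakening step, move to the premise and restrict the model. The walk ends at a falsified clause of $K$, which is a contradiction.
\end{proof}

Say that a query $\alpha$ \emph{hits} a tuple $(\sigma_1,\dots,\sigma_\tau)$ if for each $i$ there is a node $u$ such that $\alpha$ assigns $L_u$ the value $\sigma_i$ in all but at most one position. If the answer to $\alpha$ contains a clause of secret $j$, then $\alpha$ hits $\sigma^j$. By~\eqref{eq:par}, one query hits at most $(m(r+1))^\tau\le2^{r\tau/2}$ tuples.

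\begin{lemma}[\textbf{Hiding Lemma}]
Fix the advice and the random bits of a solver, and let $T\le2^{r\tau/4}$. The probability that each of the $M$ secrets is hit by one of the first $T$ queries is at most $2^{-r\tau M/4}$.
\end{lemma}

\begin{proof}
Consider a choice of secrets for which this happens. For each $j$, record the number of the first query that hits $\sigma^j$, and the position of $\sigma^j$ among the tuples that this query hits.

This record determines the secrets, because we can replay the solver. The earlier answers determine the next query $\alpha$. The record then identifies every secret that is first hit by $\alpha$. At that point all secrets hit by $\alpha$ are known, and the others contribute nothing to the answer. So the answer to $\alpha$ is known too.

There are at most $(T\,2^{r\tau/2})^M\le2^{3r\tau M/4}$ records, and there are $2^{r\tau M}$ choices of secrets.
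\end{proof}

To finish, let $T=\lfloor2^{m/25}\rfloor$. Then $T\le 2^{r\tau/4}$, and $T<2^{m/20-1}$ for large $n$. Modify the solver so that, after producing its output, it makes one more query for each initial clause of the output, namely the assignment that falsifies that clause. If the cost was at most $T$, the modified solver makes at most $T$ queries.

A refutation of $F$ of length at most $T$ must use a clause of every secret $j$. Otherwise, setting $q=j$ would turn it into a refutation of $K$, against the Hardness Lemma. So whenever the solver succeeds at cost at most $T$, the modified solver hits all $M$ secrets within $T$ queries.

By the Hiding Lemma and a union bound over the advice, this has probability at most
\[
2^{\sqrt S}\cdot2^{-r\tau M/4}\le2^{-\sqrt S},
\]
since $M>\sqrt S/2$ and $r\tau\ge16$. The bound on $m$ in~\eqref{eq:par} completes the proof.
\end{proof}

\begin{corollary}
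For every CDCL solver whose choices depend only on the history of the run, the clauses seen so far, and random bits, there are formulas on at most $n$ variables with the following property. They have resolution refutations of length at most $n^9$, and with probability at least $1-2^{-n}$ the solver takes time $2^{\Omega(\sqrt n)}$ under every numbering and every choice of initial phases.
\end{corollary}

\begin{proof}
Take $S=n^9$ in Theorem~\ref{thm:bb}, and supply the numbering and the phases as advice. By averaging, some formula in the support has the stated property.
\end{proof}

\begin{remark}
The theorem shows that both upper bounds of Section~\ref{sec:main} are close to optimal. A solver running on a padded formula is a black-box solver for $F$. This is because $C\vee\neg h$ is unit or false only if $C$ has at most one non-false literal, and its refutation restricts to one of $F$ by~\eqref{eq:restrict}.

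So the exponent $O(\sqrt{n\log S}\log n)$ of Corollary~\ref{cor:width} is within a factor $O(\log^{3/2}n)$ of the best possible. Likewise, for $S=n^c$ with constant $c\ge9$, a numbering of at most $S^{1/3}$ variables fits within the advice. So no padding with so few variables that is independent of $F$ and satisfies~\eqref{eq:restrict} could replace ours in Theorem~\ref{thm:sim}.
\end{remark}

\begin{remark}
The secret clauses are wide, and this is unavoidable. A black-box solver can read all of a $k$-CNF with $(2n+1)^k$ queries, and then search for a refutation at no cost. A superpolynomial bound on 3-CNFs, even against all polynomial-time black-box solvers, would imply $\mathsf P\ne\mathsf{NP}$.
\end{remark}

\section{Conclusions}

We have shown that a deterministic VSIDS solver has the full strength of resolution, up to padding and the choice of numbering. In particular it is exponentially separated from regular resolution as well as from DPLL. We have also shown that no heuristic based on the history of the search attains this strength on the original formula, even under the best numbering, and that padded VSIDS is nearly optimal among such heuristics in the worst case.

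Our padded formulas are built for the purpose, and the simulation relies on ties being broken by variable number. It would be interesting to find a natural family that separates VSIDS from regular resolution, and to obtain the separation for every tie-breaking rule. It also remains to close the logarithmic gap in the exponent, and to prove a lower bound on 3-CNFs for VSIDS under its best numbering.

\section{Appendix}

Corollary~\ref{cor:width} uses a form of the size--width relation that does not depend on the width of $F$. The argument is that of Ben-Sasson and Wigderson~\cite{BW}, and Kullmann~\cite{Kul} showed that the dependence on the initial width can be removed. We include a proof in the language of RUP refutations.

\begin{lemma}[\textbf{Narrow Lemmas}]\label{lem:narrow}
If $F$ has $n$ variables and a resolution refutation of length $S\ge2$, then it has a RUP refutation of width $O(\sqrt{n\log S})$.
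\end{lemma}

\begin{proof}
Let $d=\lceil\sqrt{2n\ln S}\,\rceil$. We may assume that $d<n$. Call a clause \emph{fat} if its width exceeds $d$, and put $\gamma=1-d/(2n)$.

We claim that, for every integer $b\ge0$, if a formula $G$ on at most $n$ variables has a resolution refutation with fewer than $\gamma^{-b}$ fat clauses, then it has a RUP refutation of width at most $d+b$. The proof is by induction on the number of variables in the refutation.

If no clause is fat, the refutation itself will do. Otherwise $b\ge1$, and some literal $\ell$ lies in at least a fraction $d/(2n)$ of the fat clauses. Setting $\ell$ to true leaves fewer than $\gamma^{-(b-1)}$ fat clauses, so $G|_\ell$ has a RUP refutation of width at most $d+b-1$. Adding $\neg\ell$ to each of its clauses gives a RUP derivation of the unit clause $\neg\ell$ from $G$, of width at most $d+b$.

By induction, $G|_{\neg\ell}$ has a RUP refutation of width at most $d+b$. Its clauses remain RUP in turn from $G\cup\{\neg\ell\}$, because unit propagation sets $\ell$ to false. Concatenating the two sequences proves the claim.

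Finally, take $b=\lfloor(2n/d)\ln S\rfloor+1$. Then $\gamma^{-b}\ge e^{bd/(2n)}>S$, and $d+b=O(\sqrt{n\log S})$.
\end{proof}

\end{document}
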